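\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\im}{\mathrm i}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\bJ}{\mathbf J}
\newcommand{\fK}{\mathsf K}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\norm}[1]{\|#1\|}
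\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Stable growth of Sobolev norms in linear Schr\"odinger equations:\\
unbounded potentials and the necessity of the Mourre estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $\im\partial_t\psi=(K_0+V(t))\psi$, where $K_0$ has constant spectral gaps and $V$ is time periodic. For $V$ of order zero, Maspero showed that a Mourre estimate for the resonant average of $V$ yields a solution growing like $t^r$ in $\cH^r$, and that this survives small pseudodifferential perturbations. We extend his theorem to every order $\rho\in[0,1)$. We obtain the optimal rate $t^{r/(1-\rho)}$ for an open dense set of data, and require the Mourre estimate only on outgoing states.
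We also show that a Mourre estimate modulo the integers makes the growth stable under all small perturbations of order $\rho-1$, pseudodifferential or not. For classical potentials of order zero on the harmonic oscillator in $\R^d$ we prove the converse: if that estimate fails, an arbitrarily small perturbation of order $-1$ makes the Floquet spectrum pure point.
\end{abstract}

\section{Introduction}

This paper is about the transfer of energy to high frequencies in the equation
\begin{equation}\label{eq}
\im\partial_t\psi=(K_0+V(t))\psi .
\end{equation}
The operator $K_0>0$ has compact resolvent and integer spectral gaps, and it defines the norms $\norm{\psi}_r=\norm{K_0^r\psi}$. The potential $V(t)$ is symmetric, $2\pi$-periodic and pseudodifferential of order $\rho\in[0,1)$. By a theorem of Maspero and Robert \cite{MR}, $\norm{\psi(t)}_r\le C_r\la t\ra^{r/(1-\rho)}\norm{\psi(0)}_r$. We look for solutions which reach this bound in a strong sense. Put $\Lambda:=K_0^{1-\rho}$.

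\begin{definition}
A solution is \emph{ballistic} if $\liminf_{n\to\infty}\norm{\one_{\Lambda\ge cn}\,\psi(2\pi n)}>0$ for some $c>0$.
\end{definition}

Such a solution satisfies
\begin{equation}\label{growth}
\liminf_{t\to+\infty}\ t^{-r/(1-\rho)}\norm{\psi(t)}_r>0\qquad\text{for all } r>0 .
\end{equation}

Our starting point is the work of Maspero \cite{M22}, where $\rho=0$. His hypothesis concerns the resonant average
\[
\la V\ra:=\frac1{2\pi}\int_0^{2\pi}e^{\im sK_0}V(s)e^{-\im sK_0}\,ds .
\]
It asks for an interval $I_0$ with $|\sigma(\la V\ra)\cap I_0|>0$, a selfadjoint $A$ of order one and a function $0\le g\in C_c^\infty(\R)$ equal to $1$ on $I_0$, such that
\begin{equation}\tag{M}\label{M}
g(\la V\ra)\,\im[\la V\ra,A]\,g(\la V\ra)\ge\theta\, g(\la V\ra)^2+\fK,\qquad\theta>0,\quad \fK\text{ compact}.
\end{equation}
The conclusion is that for each $r>0$ some solution grows like $t^r$, and that this remains true after a small pseudodifferential perturbation. We improve this result in three ways.

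First, we cover the whole range $0\le\rho<1$, under a hypothesis which is strictly weaker than \eqref{M} already for $\rho=0$. All data outside a proper closed subspace are ballistic (Theorem \ref{thm:1}).

Second, we drop the pseudodifferential structure of the perturbation $W$. If the Mourre estimate holds modulo the integers, it is enough that $\norm{\Lambda W(t)}$ be small (Theorem \ref{thm:2}). No smaller power of $\Lambda$ works, whatever $V$ is (Theorem \ref{thm:3}).

Third, we prove a converse (Theorem \ref{thm:4}). Consider the harmonic oscillator in any dimension, with $V$ classical of order zero. Then \emph{growth at the maximal rate is stable under all $W$ with $\norm{K_0W(t)}$ small if and only if the Mourre estimate holds modulo the integers}. Both properties are equivalent to a non-trapping condition for the principal symbol of $\la V\ra$.

The proofs work directly with the Floquet operator and use no normal form. Theorem \ref{thm:1} rests on an almost monotone observable, of the type introduced by Sigal and Soffer for minimal velocity estimates (see \cite{HSS}). Theorem \ref{thm:2} uses Mourre's method \cite{Mourre} for unitary operators \cite{FRT}; for a related ballistic bound on lattices see \cite{DZ}. The negative results are weighted versions of the Weyl--von Neumann theorem \cite{Kuroda}, and the threshold is analogous to the Coulomb threshold in \cite{Simon}.

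At the critical weight the Weyl--von Neumann argument alone fails. There we join a bounded classical trajectory to a second trajectory by a slow exchange of amplitudes, an idea inspired by Berg \cite{Berg}. This produces many quasimodes at each frequency scale. We use them to capture a small fraction of a given state, and repeat at widely separated scales. The captured fractions add up, while the total perturbation stays small.

We end with the earlier results. Unbounded orbits for specific potentials were constructed by Bourgain \cite{Bourgain}, Delort \cite{Delort}, Maspero \cite{M19}, and Faou and Rapha\"el \cite{FR}. The forcing $x\sin t$, of order $\rho=\frac12$, is treated in \cite{GY,BGMR1}. After \cite{M22}, condition \eqref{M} was shown to be generic for the harmonic oscillator on $\R$ \cite{M23} and on $\R^2$ \cite{LMR}, in the latter case through the escape functions of Colin de Verdi\`ere \cite{CdV}. Exponential growth for transport equations, where the perturbation has order one, is proved in \cite{RR}. We know of no earlier general criterion for $0<\rho<1$, and of no earlier converse.

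\section{The abstract results}

Let $\cH$ be an infinite dimensional Hilbert space and $K_0$ a strictly positive selfadjoint operator with compact resolvent. Let $\cH^r$, $r\in\R$, be the associated scale and $\cH^\infty=\bigcap_r\cH^r$. We set $\norm\psi_r=+\infty$ if $\psi\notin\cH^r$, and $\T=\R/2\pi\Z$. The first two assumptions are contained in those of \cite{M22}, whose framework comes from \cite{BGMR2}.

\medskip\noindent{\bf Assumption I: Pseudodifferential algebra.}
For $m\in\R$ we are given a Fr\'echet space $\cA_m\ni K_0^m$, stable under adjoints. It embeds continuously in $\mathcal L(\cH^s,\cH^{s-m})$ for all $s$, and in $\cA_{m'}$ for $m'\ge m$. The product and the commutator are continuous from $\cA_m\times\cA_n$ to $\cA_{m+n}$ and $\cA_{m+n-1}$ respectively.

\medskip\noindent{\bf Assumption II: Properties of $K_0$.}
The operator $e^{2\pi\im K_0}$ is a scalar. For $B\in\cA_m$ the map $\tau\mapsto e^{\im\tau K_0}Be^{-\im\tau K_0}$ is continuous in $\cA_m$, and each of its seminorms is bounded, uniformly in $\tau$, by a seminorm of $B$.

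\medskip
These two assumptions hold throughout. We fix $\rho\in[0,1)$ and $V\in C(\T,\cA_\rho)$ with $V(t)$ symmetric. In the next two assumptions $E\in\R$, $\theta>0$, $C_0\ge0$, the operator $A\in\cA_{1-\rho}$ is symmetric, and $\fK$ is compact and selfadjoint.

\medskip\noindent{\bf Assumption III: Outgoing Mourre estimate.}
There are $E,\theta,C_0,A,\fK$ such that $H_0:=\la V\ra-E$ has the following properties.
\begin{itemize}
\item[(i)] There are $c>0$ and unit vectors $u_k\in\cH^\infty$ with
\[
\norm{u_k}_1\to\infty,\qquad \norm{H_0u_k}=o(\norm{u_k}_1^{\rho}),\qquad \la Au_k,u_k\ra\ge c\norm{u_k}_1^{1-\rho}.
\]
\item[(ii)] For all $u\in\Ran\one_{(0,\infty)}(A)$,
\[
\la\im[H_0,A]u,u\ra+C_0\norm{K_0^{-\rho}H_0u}^2\ge\theta\norm u^2+\la\fK u,u\ra .
\]
\end{itemize}

\noindent{\bf Assumption IV: Mourre estimate modulo the integers.}
If $\rho=0$, there are $E\in\sigma_{ess}(\la V\ra)$ and $\theta,C_0,A,\fK$ such that
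\begin{equation}\label{IV}
\im[\la V\ra,A]+C_0\sin^2\big(\pi(\la V\ra-E)\big)\ge\theta+\fK .
\end{equation}
If $\rho>0$, there are $\theta,A,\fK$ such that \eqref{IV} holds with $C_0=0$.

\medskip
For $s\ge0$ let $\cW_s$ be the space of continuous maps $W\colon\T\to\mathcal L(\cH,\cH^s)$ with $W(t)$ selfadjoint on $\cH$. Its norm is $|W|_s:=\sup_t\norm{K_0^sW(t)}$. We consider
\begin{equation}\label{eqW}
\im\partial_t\psi=(K_0+V(t)+W(t))\psi ,
\end{equation}
where a term in $\cW_s$ is understood through Duhamel's formula. If $\cS(t)$ is the propagator from time $0$, the \emph{Floquet operator} is $U:=e^{2\pi\im K_0}\cS(2\pi)$. We write $P_c$ and $P_p$ for its continuous and pure point projections.

\begin{theorem}\label{thm:1}
Under Assumption {\rm III} there are a continuous seminorm $\wp$ on $\cA_\rho$ and $\eps_0>0$ with the following property. Let $W\in C(\T,\cA_\rho)$ be symmetric, with $\sup_t\wp(W(t))\le\eps_0$. Then there is a closed subspace $\mathcal N\subsetneq\cH$ such that every solution of \eqref{eqW} with $\psi(0)\notin\mathcal N$ is ballistic and satisfies \eqref{growth}.
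\end{theorem}

\begin{theorem}\label{thm:2}
Under Assumption {\rm IV} there are $\wp$, $\eps_0>0$ and an open arc $\Gamma$ of the unit circle (the whole circle if $\rho>0$) with the following property. Let $W=W_1+W_2$, where $W_1\in C(\T,\cA_\rho)$ is symmetric, $W_2\in\cW_{1-\rho}$ and
\[
\sup_t\wp(W_1(t))+|W_2|_{1-\rho}\le\eps_0 .
\]
Then $\one_\Gamma(U)P_p$ has finite rank and $\one_\Gamma(U)P_c$ has infinite rank. Every solution of \eqref{eqW} with $\one_\Gamma(U)P_c\psi(0)\ne0$ is ballistic and satisfies \eqref{growth}.
\end{theorem}

\begin{theorem}\label{thm:3}
Let $0\le s<1-\rho$. For every $V$ there are arbitrarily small $W\in\cW_s$ such that the Floquet operator of \eqref{eqW} has pure point spectrum. In that case no solution is ballistic.
\end{theorem}

Some comments are in order.
\begin{enumerate}
\item Condition \eqref{M} implies Assumption III (Lemma \ref{lem:M}), and the converse is false (Example \ref{ex:2}). So Theorem \ref{thm:1} contains both abstract theorems of \cite{M22}. The set $\cH^r\setminus\mathcal N$ is open and dense in $\cH^r$ for every $r\in[0,\infty]$.
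\item If $\sigma_{ess}(\la V\ra)$ has diameter less than $1$, then \eqref{M} also implies Assumption IV. In general it does not, and \eqref{M} alone does not give stability in $\cW_1$ (Example \ref{ex:1}).
\item For $\rho>0$, Theorem \ref{thm:2} says that all solutions outside a finite dimensional space are ballistic. When $W_2\neq0$, the norms with $r>1-\rho$ may be infinite.
\item We prove the necessity of Assumption IV only for the harmonic oscillator with $\rho=0$, and the perturbations used there need not be pseudodifferential. We do not characterize stability under pseudodifferential perturbations alone.
\end{enumerate}

\section{Proof of the abstract results}

\subsection{The Floquet operator}

Put $\gamma:=\rho/(1-\rho)$, so that $K_0^\rho=\Lambda^\gamma$ and $K_0=\Lambda^{\gamma+1}$. We write $B=O(\Lambda^p)$ if $\Lambda^{s-p}B\Lambda^{-s}$ is bounded for all $s$. Symmetric elements of $\cA_1$ are essentially selfadjoint on $\cH^\infty$, by Nelson's commutator theorem. A continuous periodic family of them generates a unitary propagator which is strongly continuous on every $\cH^s$ \cite{MR}.

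\begin{lemma}\label{lem:av}
Let $U$ be the Floquet operator of \eqref{eq} and $H=\la V\ra$.
\begin{itemize}
\item[(a)] If $B\in\cA_{p(1-\rho)}$, then $U^*BU-B=2\pi\im[H,B]+O(\Lambda^{p-2})$. The remainder is controlled by the seminorms of $B$.
\item[(b)] If $\rho=0$, then $U=e^{-2\pi\im H}+O(\Lambda^{-1})$.
\item[(c)] For $p\ge1$ and $n\in\Z$, $\norm{\Lambda^pU^n\psi}\le C_p(\norm{\Lambda^p\psi}+|n|^p\norm\psi)$.
\end{itemize}
\end{lemma}

\begin{proof}
The family $\cU(t)=e^{\im tK_0}\cS(t)$ is the propagator of $\widetilde V(t)=e^{\im tK_0}V(t)e^{-\im tK_0}$, and $U=\cU(2\pi)$. Two applications of Heisenberg's equation give
\[
U^*BU-B=2\pi\im[H,B]-\int_0^{2\pi}\!\!\int_0^t\cU(s)^*\big[\widetilde V(s),[\widetilde V(t),B]\big]\cU(s)\,ds\,dt ,
\]
which proves (a). For (b) let $G(t)=\int_0^t\widetilde V$. Since $[G,\widetilde V]\in\cA_{-1}$, we have $\partial_te^{\im G}=e^{\im G}\im\widetilde V+O(\Lambda^{-1})$. Hence $\partial_t(e^{\im G}\cU)=O(\Lambda^{-1})$.

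For (c) let $\norm\psi=1$ and $a_n=\norm{\Lambda^pU^n\psi}$. By (a), $[\Lambda^p,U^{\pm1}]=O(\Lambda^{p-1})$. So $a_{n\pm1}\le a_n+Ca_n^{1-1/p}$, whence $a_{n\pm1}^{1/p}\le a_n^{1/p}+C$.
\end{proof}

The proof of (c) also applies to $e^{-2\pi\im H}$, and to any unitary which differs from $U$ by a smoothing operator. In particular $e^{\im tH}$ grows at most polynomially on each $\cH^s$, and $g(H)$ preserves $\cH^\infty$ for $g\in C_c^\infty(\R)$.

By (a), $U^*\Lambda U=\Lambda+B$ with $B$ and $[\Lambda,B]$ bounded. Let $\phi$ be real with $\phi''\in C_c^\infty$, and suppose that $\phi$ vanishes near a closed set $\Delta$. Then \eqref{A2} gives
\begin{equation}\label{offdiag}
\norm{\phi(\Lambda/R)\,U\,\one_\Delta(\Lambda/R)}\le CR^{-2}.
\end{equation}

The propagator over one period and its inverse are bounded on $\cH^r$ for $0\le r\le1-\rho$, also in the presence of a term in $\cW_{1-\rho}$. Thus a ballistic solution satisfies \eqref{growth} for these $r$, and for larger $r$ by H\"older's inequality.

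\begin{lemma}\label{lem:M}
Let $\rho=0$. Condition \eqref{M} implies Assumption {\rm III}. If $\sigma_{ess}(\la V\ra)$ has diameter less than $1$, it also implies Assumption {\rm IV}.
\end{lemma}

\begin{proof}
Choose $E\in\sigma(\la V\ra)$ which is interior to $I_0$ and is not an eigenvalue. Since $|1-g(x)|\le C|x-E|$, \eqref{M} and the Cauchy--Schwarz inequality give
\[
\im[H_0,A]+C_0H_0^2\ge\theta/2+\fK'
\]
with $\fK'$ compact. This implies III(ii). Under the condition on the diameter, $H_0^2\le C\sin^2(\pi H_0)$ up to finite rank, and IV follows.

As $\delta\to0$, $\one_{[-\delta,\delta]}(H_0)$ tends strongly to $0$. So for small $\delta$ we have $\im[H_0,A]\ge\theta/4$ on its range, which contains a unit vector $\vf\in\cH^\infty$. The vector $u=e^{-\im tH_0}\vf$ satisfies $\norm{H_0u}\le\delta$, $\la Au,u\ra\ge\theta t/4-C_\vf$ and $\norm u_1\le\norm\vf_1+t\norm{[K_0,H_0]}$. Taking $\delta\to0$, with $t$ large for each $\delta$, we get III(i).
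\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

Let $U$ be the Floquet operator of \eqref{eqW} and $H=H_0+\la W\ra$. Choose $\wp$ so that
\[
\norm{[\la W\ra,A]}+\norm{\la W\ra K_0^{-\rho}}\le\sup_t\wp(W(t))\le\eps_0 .
\]
By Lemma \ref{lem:av}, $B:=U^*AU-A=2\pi\im[H,A]+O(\Lambda^{-1})$. Thus $B$ and $[A,B]$ are bounded. The same lemma gives $[H,U]=O(\Lambda^{\gamma-2})$. Since $\fK\ge-\theta/4-C\Lambda^{-2}$, Assumption III(ii) yields, for small $\eps_0$,
\begin{equation}\label{B}
\la Bw,w\ra\ge3\theta\norm w^2-4\pi C_0\norm{\Lambda^{-\gamma}Hw}^2-C\norm{\Lambda^{-1}w}^2,\qquad w\in\Ran\one_{(0,\infty)}(A).
\end{equation}

\noindent{\sc Step 1: The observable.}
Take a real $f\in C_c^\infty(0,\theta)$ with $\int f^2=1$, and let $F(x)=\int_{-\infty}^xf^2$. Take $\tilde f\in C_c^\infty(0,\infty)$ equal to $1$ on $\supp f$. For $\phi\in\{f,\tilde f,F\}$ write $\phi_n=\phi(A/n)$. The operator $|A|^p\Lambda^{-p}$ is bounded for integer $p\geq 0$, hence for all $p\ge0$. Together with \eqref{A1}, this gives
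\begin{equation}\label{cut}
\norm{\Lambda^{-p}\phi_n}\le C_pn^{-p},\qquad\norm{[\phi_n,g(H/L)]}\le C_g(nL)^{-1}\qquad(g\in C_c^\infty,\ L\ge1).
\end{equation}
Let $c_1$ satisfy $\norm{\Lambda^{-\gamma}\tilde f_n}\le c_1n^{-\gamma}$, and fix $\delta>0$ with $32\pi C_0c_1^2\delta^2\le\theta$. These constants do not depend on $W$.

Fix $g\in C_c^\infty(-\delta,\delta)$ with $0\le g\le1$, with $g=1$ on $[-\delta/2,\delta/2]$, and with $\sqrt{1-g^2}$ smooth. Let $L_n$ be the power of $2$ in $(n^\gamma/2,n^\gamma]$, and put
\[
G_n=g(H/L_n),\qquad\Phi_n=G_nF_nG_n,\qquad N_n(u)=\norm u+n^{-\gamma-1}\norm u_1 .
\]

\noindent{\sc Step 2: Almost monotonicity.}
We claim that there is a summable sequence $e_n\geq 0$ such that
\begin{equation}\label{mono}
\la\Phi_{n+1}Uu,Uu\ra\ge\la\Phi_nu,u\ra-e_nN_n(u)^2,\qquad u\in\cH^\infty .
\end{equation}
If $L_{n+1}\ne L_n$, then $G_nG_{n+1}=G_n$. Commuting $F_{n+1}$ with $G_n$ and $\sqrt{1-G_n^2}$ gives $F_{n+1}\ge G_nF_{n+1}G_n-C/n$. Hence $\Phi_{n+1}\ge G_nF_{n+1}G_n-C/n$. The sum of $1/n$ over these $n$ is finite, so we may replace $\Phi_{n+1}$ by $G_nF_{n+1}G_n$ in \eqref{mono}.

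Next, the Fourier representation of $g$ and the polynomial bounds on $e^{\im tH}$ show that $L_n[G_n,U]=O(\Lambda^{\gamma-2})$ uniformly in $n$. Therefore
\[
\norm{F_{n+1}[G_n,U]u}\le Cn^{-2}N_n(u).
\]
This follows from \eqref{cut} if $\gamma\le2$, and from the definition of $N_n$ if $\gamma>2$. Finally, \eqref{A1} and \eqref{A2} give
\[
U^*F_{n+1}U-F_n=F\Big(\frac{A+B}{n+1}\Big)-F\Big(\frac An\Big)=\frac1n\,f_n\Big(B-\frac An\Big)f_n+O(n^{-2}).
\]
It remains to bound $\la(B-A/n)w,w\ra$ from below for $w=f_nG_nu$.

Take $\tilde g\in C_c^\infty(-2\delta,2\delta)$ with $0\le\tilde g\le1$ and $\tilde g=1$ on $\supp g$. Let $g_1(x)=x\tilde g(x)$. By \eqref{cut}, $w=\tilde g(H/L_n)\tilde f_nw+O(\norm u/n)$. Since $\Lambda^{-\gamma}H$ is bounded, a second use of \eqref{cut} gives
\[
\Lambda^{-\gamma}Hw=L_n\Lambda^{-\gamma}\tilde f_n\,g_1(H/L_n)w+O(\norm u/n).
\]
So $\norm{\Lambda^{-\gamma}Hw}\le2c_1\delta\norm w+C\norm u/n$. Also $\norm{\Lambda^{-1}w}\le C\norm u/n$ and $\la Aw,w\ra\le\theta n\norm w^2$. By \eqref{B} and the choice of $\delta$, $\la(B-A/n)w,w\ra\ge-Cn^{-2}\norm u^2$. This proves \eqref{mono}.

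\smallskip\noindent{\sc Step 3: The limit.}
By Lemma \ref{lem:av}(c), $N_m(U^{m-n}u)\le CN_n(u)$ for $m\ge n$. Since $0\le\Phi_n\le1$, \eqref{mono} shows that $U^{-n}\Phi_nU^n$ converges weakly to some $M\ge0$, and that
\begin{equation}\label{limit}
\la MU^{-n}u,U^{-n}u\ra\ge\la\Phi_nu,u\ra-CN_n(u)^2\sum_{m\ge n}e_m .
\end{equation}
As $F(x)\le C|x|$, \eqref{cut} gives $\norm{\Phi_n\one_{\Lambda<bn}}\le Cb+C/n$ for every $b>0$. Hence
\[
\la M\psi,\psi\ra\le\norm\psi\liminf_n\norm{\one_{\Lambda\ge bn}U^n\psi}+Cb\norm\psi^2 .
\]
Thus every datum outside $\mathcal N:=\ker M$ is ballistic.

We check that $M\ne0$. Take $u_k$ and $c$ from III(i), and let $R_k=\norm{u_k}_1^{1-\rho}$ and $n=\lfloor cR_k/2\theta\rfloor$. Then $N_n(u_k)$ is bounded. By H\"older's inequality, $\norm{\Lambda^\gamma u_k}\le R_k^\gamma$ and $\norm{Au_k}\le c_2R_k$, where $c_2=\norm{A\Lambda^{-1}}$. From
\[
cR_k\le\la Au_k,u_k\ra\le\theta n+c_2R_k\norm{\one_{A\ge\theta n}u_k}
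\]
we get $\la F_nu_k,u_k\ra\ge(c/2c_2)^2$. Moreover
\[
\norm{(1-G_n)u_k}\le\frac{2\norm{Hu_k}}{\delta L_n}\le C'\eps_0+o(1),
\]
with $C'$ independent of $W$. For small $\eps_0$ it follows that $\liminf_k\la\Phi_nu_k,u_k\ra>0$, and \eqref{limit} gives $M\ne0$.\qed

\subsection{Proof of Theorem \ref{thm:2}}

Write $U=U_1\Omega$, where $U_1$ is the Floquet operator of $V+W_1$. Choose $\wp$ as before, and so that it also controls $\norm{[\Lambda,W_1(t)]}$. Duhamel's formula gives $\norm{\Lambda(\Omega^{\pm1}-1)}\le C\eps_0$, so that $\norm{[A,\Omega]}+\norm{[\Lambda,\Omega]}\le C\eps_0$. By Lemma \ref{lem:av}, $[\Lambda,U]$ is bounded and
\[
B:=U^*AU-A=2\pi\im[\la V\ra,A]+O(\eps_0)+\text{compact}.
\]
If $\rho=0$ we also have $U=e^{-2\pi\im\la V\ra}+O(\eps_0)+\text{compact}$, and we let $\Gamma$ be a short arc centred at $z=e^{-2\pi\im E}$. Note that $|e^{-2\pi\im x}-z|=2|\sin\pi(x-E)|$. In both cases, for small $\eps_0$, the arc $\Gamma$ meets $\sigma_{ess}(U)$ and
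\begin{equation}\label{MU}
\la Bu,u\ra\ge\theta\norm u^2+\la\fK'u,u\ra,\qquad u\in\Ran\one_\Gamma(U),
\end{equation}
with $\fK'$ compact.

If $u$ is an eigenvector of $U$, then $\la(e^{\im s(A+B)}-e^{\im sA})u,u\ra=0$. Dividing by $s\to0$ gives $\la Bu,u\ra=0$. By \eqref{MU}, $\one_\Gamma(U)P_p$ has finite rank. Hence $\one_\Gamma(U)P_c$ has infinite rank.

Let $g\in C_c^\infty(\Gamma)$ be real. Then $g(U)$ is bounded on $D(\Lambda)$, so the symmetric operator $A_g=g(U)Ag(U)$ satisfies $\norm{A_gu}\le C\norm{\Lambda u}$. Consequently, for $b>0$,
\[
\la A_gu,u\ra\le C\norm{\Lambda u}\,\norm{\one_{\Lambda\ge bn}u}+Cbn\norm u^2 .
\]
Take $u=U^n\vf$ with $\vf\in D(\Lambda)$, so that $\norm{\Lambda u}\le\norm{\Lambda\vf}+Cn\norm\vf$. To bound the left side from below, sum \eqref{MU} along the orbit of $g(U)\vf$ and apply the RAGE theorem to $\fK'$. Dividing by $n\to\infty$, we find
\[
\theta\norm{g(U)\vf}^2-C\norm{P_p\vf}\norm\vf\le C\norm\vf\,m_b(\vf)+Cb\norm\vf^2,
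\qquad m_b(\vf):=\liminf_n\norm{\one_{\Lambda\ge bn}U^n\vf}.
\]
Both sides are continuous on $\cH$, so we may take $\vf=P_c\psi(0)$. Choose $g$ with $g(U)\vf\ne0$, and then $b$ small. This gives $m_b(\vf)>0$. The orbit of $P_p\psi(0)$ is precompact, so $m_b(\psi(0))=m_b(\vf)$.\qed

\subsection{Proof of Theorem \ref{thm:3}}

From now on $U$ is the Floquet operator of \eqref{eq}. We call $(U',\cF)$ an \emph{admissible pair} if
\begin{itemize}
\item $U'$ is unitary, and $U'U^*-1$ has finite rank and range in $\cH^\infty$;
\item $\cF\subset\cH^\infty$ is a finite dimensional invariant subspace of $U'$.
\end{itemize}
Since $U'U^*-1$ is normal, $U'-U$ is then smoothing. An admissible pair $(U'',\cF'')$ \emph{extends} $(U',\cF)$ if $\cF\subset\cF''$ and $U''=U'$ on $\cF$.

\begin{lemma}\label{lem:it}
Let $0\le\kappa\le1$. Suppose that for all $\eps>0$ and $\psi\in\cH^\infty$ with $\norm\psi\le1$, every admissible pair has an extension with
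\[
\norm{\Lambda^\kappa(U''-U')}\le\eps,\qquad\dist(\psi,\cF'')\le\eps .
\]
Then \eqref{eqW} has pure point Floquet spectrum for some arbitrarily small $W\in\cW_{\kappa(1-\rho)}$.
\end{lemma}

\begin{proof}
Start from $(U,\{0\})$ and apply the hypothesis with summable $\eps$'s, along a sequence of vectors dense in the unit ball. The limit $U_\infty$ has finite dimensional invariant subspaces with dense union, so its spectrum is pure point. The operator $\Lambda^\kappa(U_\infty-U)$ is compact and as small as we wish. Hence $U_\infty=Ue^{-\im X}$, where $X$ is selfadjoint and $\Lambda^\kappa X$ is compact and small.

Take a real $\beta\in C_c^\infty(0,2\pi)$ with integral $1$. Put $W(t)=\beta(t)\cS(t)X\cS(t)^*$ and extend it periodically. By compactness of $\Lambda^\kappa X$, the map $\Lambda^\kappa W$ is norm continuous. On $[0,2\pi]$ the propagator of \eqref{eqW} is $\cS(t)\exp(-\im X\int_0^t\beta)$, so the Floquet operator is $U_\infty$.
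\end{proof}

\begin{lemma}\label{lem:rot}
Let $(U',\cF)$ be admissible. Let $P$ be a finite rank orthogonal projection with range in $\cH^\infty\cap\cF^\perp$, and suppose that $\norm{[P,U']}\le\frac12$. Then there is an extension $(U'',\cF\oplus\Ran P)$ with
\begin{equation}\label{rot}
U''-U'=[P,U'](2P-1+T),\qquad\norm T\le C\norm{[P,U']}.
\end{equation}
Here $[P,U'](2P-1)=-P^\perp U'P-PU'P^\perp$.
\end{lemma}

\begin{proof}
Let $P'=U'PU'^*$ and $D=P-P'=[P,U']U'^*$. The operator $D^2$ commutes with $P$ and $P'$. The standard unitary
\[
\Omega=(1-D^2)^{-1/2}(PP'+P^\perp P'^\perp)=(1-D^2)^{-1/2}\big(1+D(2P'-1)\big)
\]
satisfies $\Omega P'=P\Omega$ and is the identity on $\cF$. Take $U''=\Omega U'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
We verify the hypothesis of Lemma \ref{lem:it} for $\kappa<1$. We may assume $\psi\perp\cF$. Take $g\in C_c^\infty(0,1)$ with $\int_0^1|1-g|^2\le\eps^2/4$. For a large integer $R$, consider the functions
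\[
g_j(e^{2\pi\im x})=\sum_{l\in\Z}g\big(R(x+l)-j-a\big),\qquad0\le j<R .
\]
They are supported in disjoint arcs of length $2\pi/R$. Averaging over $a\in[0,1]$, we find $a$ with $\norm{\psi-\sum_jg_j(U')\psi}\le\eps/2$.

Let $P$ project onto the span of those $g_j(U')\psi$ whose norm is at least $1/R$. Then $\norm{P^\perp\psi}\le\eps/2+R^{-1/2}$, and $\norm{[P,U']}\le C/R$ because the arcs are disjoint. Lemma \ref{lem:av}(c) and the Fourier series of $g_j$ give $\norm{\Lambda^pg_j(U')\psi}\le C_pR^p$. Hence $\norm{\Lambda^p[P,U']}\le C_pR^{p+2}$. By interpolation,
\[
\norm{\Lambda^\kappa[P,U']}\le C_pR^{\kappa-1+3\kappa/p}.
\]
For large $p$ this tends to $0$ as $R\to\infty$, and Lemma \ref{lem:rot} gives the required extension. Finally, pure point spectrum makes all orbits precompact, so none is ballistic.
\end{proof}

\subsection{Pure point spectrum at the critical order}

By Theorem \ref{thm:2}, the case $\kappa=1$ needs a further hypothesis.

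\begin{definition}\label{def:trap}
We say that $U$ \emph{has traps} if for every $\eps>0$ there is an open subset $\mathcal O$ of the circle, with $|\sigma_{ess}(U)\setminus\mathcal O|=0$, such that each compact $S\subset\mathcal O$ admits constants $L,C\ge1$ with the following property.

Let $\eta>0$ be small enough and $R\ge R_0(\eta)$. Let $z_1,\dots,z_\nu\in S$ have mutual distances at least $\eta^{-1/2}/R$, and put $Z=\operatorname{diag}(z_j)$. Then there are a linear map $q\colon\C^\nu\to\cH$ and a selfadjoint $X$, both with range in $\Ran\one_{[R/L,LR]}(\Lambda)$, such that
\begin{equation}\label{trap}
\tfrac12\le q^*q\le2,\qquad\norm{\Lambda X}\le\eps,\qquad\norm{e^{\im X}Uq-qZ}\le C\eta/R .
\end{equation}
\end{definition}

\begin{proposition}\label{prop:pp}
If $U$ has traps, then \eqref{eqW} has pure point Floquet spectrum for some arbitrarily small $W\in\cW_{1-\rho}$.
\end{proposition}

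\begin{proof}
We verify the hypothesis of Lemma \ref{lem:it} for $\kappa=1$, with $3\eps$ in place of $\eps$. Fix $\eps$ and the corresponding set $\mathcal O$.

\smallskip\noindent{\sc Step 1: One scale.}
Let $(U',\cF)$ be admissible, $\psi\in\cH^\infty\cap\cF^\perp$, and $S\subset\mathcal O$ compact. Let $\mu$ be the spectral measure of $\psi$ for $U'$, and suppose $\mu(S)>0$. For small $\eta$ and large $R$ we construct an extension $(U'',\cF\oplus\Ran P)$ such that
\begin{equation}\label{capture}
\norm{P\psi}^2\ge\eta^{7/2}\mu(S)/50 .
\end{equation}
Moreover, as $R\to\infty$, $\norm{U''-U'}\to0$ and $T_R:=\Lambda(U''-U')$ satisfies
\begin{equation}\label{TR}
\limsup\norm{T_R}\le\eps+C\eta,\qquad\limsup\norm{T_Ru}\le C\eta^2\norm u\quad(u\in\cH).
\end{equation}
The constant $C$ depends only on the constants of Definition \ref{def:trap} and on an upper bound for $\norm{[\Lambda,U']}$.

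Let $m=\lceil10\eta^{-3/2}\rceil$. Divide the circle into equal half-open arcs, of length between $\eta/2R$ and $\eta/R$, whose number is a multiple of $m$. Keeping every $m$-th arc, we can retain a fraction $1/m$ of $\mu(S)$. Let $S_1,\dots,S_\nu$ be the intersections of the retained arcs with $S$ which have positive measure, and pick $z_j\in S_j$. These points are separated as in Definition \ref{def:trap}, which provides $q$ and $X$.

Let $w\colon\C^\nu\to\cF^\perp$ be the isometry with columns $\mu(S_j)^{-1/2}\one_{S_j}(U')\psi$. Then
\[
\norm{U'w-wZ}\le\eta/R,\qquad\norm{w^*\psi}^2\ge\mu(S)/m .
\]
Take $\chi\in C_c^\infty(-1/L,1/L)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Write $\chi_R=\chi(\Lambda/R)$. With $Q$ the projection onto $\cF^\perp$, define
\[
U_1=e^{\im QXQ}U',\qquad Y=Q(q+\eta\chi_Rw),\qquad\cE=U_1Y-YZ .
\]
The pair $(U_1,\cF)$ extends $(U',\cF)$. Since $\cF\subset\cH^\infty$, removing $Q$ changes $U_1$ and $Y$ by $O(R^{-\infty})$, even after multiplication by powers of $\Lambda$. In the same sense $(U'-U)q=O(R^{-\infty})$. In particular $\Lambda(U_1-U')$ has norm at most $\eps+o(1)$ and tends strongly to $0$.

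As $q^*\chi_R=0$, we have $\frac13\le Y^*Y\le4$ for large $R$. For fixed $u$,
\begin{equation}\label{Ystar}
Y^*u=\eta\,w^*u+o(1).
\end{equation}
Let $P$ project onto $\Ran Y$. Then $\norm{P\psi}^2\ge\norm{Y^*\psi}^2/4$, which gives \eqref{capture}.

Up to $O(R^{-\infty})$,
\[
\cE=(e^{\im X}Uq-qZ)+\eta(e^{\im X}-1)U'\chi_Rw+\eta[U',\chi_R]w+\eta\chi_R(U'w-wZ).
\]
The first three terms have norm at most $C\eta/R$, and their adjoints are $O(R^{-\infty})$ on each vector of $\cH^\infty$. The last term has norm at most $\eta^2/R$. Therefore
\begin{equation}\label{E}
\limsup R\norm\cE\le C\eta,\qquad\limsup R\norm{\cE^*u}\le\eta^2\norm u\quad(u\in\cH).
\end{equation}
From $P=Y(Y^*Y)^{-1}Y^*$ we obtain
\[
P^\perp U_1P=P^\perp\cE(Y^*Y)^{-1}Y^*,\qquad PU_1P^\perp=-Y(Y^*Y)^{-1}Z\cE^*U_1P^\perp .
\]
Apply Lemma \ref{lem:rot} to $(U_1,\cF)$ and $P$. Note that $\norm{Pu}\le2\norm{Y^*u}$ and $U_1\to U'$ in norm. So \eqref{Ystar} and \eqref{E} give
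\[
\limsup R\norm{U''-U_1}\le C\eta,\qquad\limsup R\norm{(U''-U_1)u}\le C\eta^2\norm u .
\]
By \eqref{offdiag}, both $\one_{\Lambda>2LR}\Lambda P$ and $\one_{\Lambda>2LR}\Lambda U_1P$ tend to $0$ in norm. Hence \eqref{rot} implies
\[
\norm{\Lambda(U''-U_1)u}\le2LR\norm{(U''-U_1)u}+o(1)\norm u
\]
uniformly in $u$. This proves \eqref{TR}.

\smallskip\noindent{\sc Step 2: Preparation.}
Now let $(U',\cF)$ and $\psi$ be as in Lemma \ref{lem:it}. We may assume $0\ne\psi\perp\cF$. We use Aleksandrov's spectral averaging. Let $\Pi_\psi$ project onto $\C\psi$, and put $U_\alpha=U'e^{\im\alpha\Pi_\psi}$. For $n\ge1$, $\la U_\alpha^n\psi,\psi\ra$ is a polynomial in $e^{\im\alpha}$ without constant term. So the average over $\alpha$ of the spectral measures of $\psi$ is a multiple of Lebesgue measure.

Replace $U'$ by a suitable $U_\alpha$ with $\norm{\Lambda(U_\alpha-U')}\le\eps$. The spectral measure of $\psi$ then vanishes on the null set $\sigma_{ess}(U)\setminus\mathcal O$. It is thus carried by $\mathcal O$ and by the discrete spectrum.

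The eigenspaces of discrete eigenvalues lie in $\cH^\infty$, because their projections are smooth functions of $U'$ and have finite rank. Add finitely many of them to $\cF$, and project $\psi$ onto the new $\cF^\perp$. We obtain a pair $(U^{(0)},\cF_0)$, a vector $\psi_0\perp\cF_0$, and a continuous function $0\le g\le1$ with compact support $S\subset\mathcal O$, such that
\[
\norm{(1-g(U^{(0)}))\psi_0}\le\eps .
\]

\noindent{\sc Step 3: Many scales.}
We apply Step 1 repeatedly with the same $S$ and $\eta$, each time with $R$ very large. Call $(U^{(k)},\cF_k)$ the resulting pairs, and $\psi_k$ the projection of $\psi_0$ onto $\cF_k^\perp$. We can keep $U^{(k)}$ so close to $U^{(0)}$ that $\norm{(1-g(U^{(k)}))\psi_k}\le2\eps$. As long as $\norm{\psi_k}>3\eps$, the spectral measure of $\psi_k$ then gives mass at least $\eps^2$ to $S$. By \eqref{capture}, we reach $\norm{\psi_k}\le3\eps$ within $N=50\eps^{-2}\eta^{-7/2}$ steps.

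Put $D_k=\Lambda(U^{(k)}-U^{(0)})$. We show by induction that $\norm{D_k}\le2\eps$. The identity
\[
U^{(k)*}-U^{(0)*}=-U^{(0)*}(U^{(k)}-U^{(0)})U^{(k)*}
\]
shows that this bound controls $\norm{[\Lambda,U^{(k)}]}$. So the constant in \eqref{TR} is independent of $k$ and $\eta$.

We have $D_{k+1}=D_k+T_R$. The bounded family $T_R^*$ tends to $0$ on $D(\Lambda)$, hence strongly. As $D_k$ has finite rank, $\norm{T_R^*D_k}\to0$. Let $\Pi$ be the finite rank projection onto $(\ker D_k)^\perp$. For unit vectors $u$,
\[
\norm{D_{k+1}u}^2\le\big(\norm{D_k}^2+2\norm{T_R\Pi}^2\big)\norm{\Pi u}^2+2\norm{T_R}^2\norm{\Pi^\perp u}^2+o(1).
\]
For small $\eta$ and large $R$, \eqref{TR} thus gives
\[
\norm{D_{k+1}}^2\le\max\{\norm{D_k}^2+C\eta^4,\ 3\eps^2\}.
\]
Since $N\eta^4=50\eps^{-2}\eta^{1/2}$, we get $\norm{D_{k+1}}^2\le3\eps^2+CN\eta^4\le4\eps^2$ if $\eta$ was chosen small enough.
\end{proof}

\section{Applications}

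\subsection{Harmonic oscillator on $\R^d$}

Write $y=(x,\xi)\in\R^{2d}$ and $k(y)=|y|^2/2$. Let $\Op$ be the Weyl quantization and $K_0=\Op(k)$. Let $S^m$ be the class of symbols with $|\partial^\alpha b|\le C_\alpha\la y\ra^{2m-|\alpha|}$, and put $\cA_m=\Op(S^m)$. Assumptions I and II hold \cite{Shubin,BGMR2}. With $\{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$, one has
\[
\im[\Op(a),\Op(b)]-\Op(\{a,b\})\in\cA_{m+n-3},\qquad a\in S^m,\ b\in S^n .
\]

A symbol in $S^0$ is \emph{classical} if for $|y|\ge1$ it is the sum of a symbol of negative order and of its principal symbol, a function $h\in C^\infty(\R^{2d}\setminus0)$ homogeneous of degree $0$. Modulo compact operators, the principal symbol respects products, adjoints and norms. It therefore determines the essential spectrum, and inequalities up to compact terms.

\begin{theorem}\label{thm:4}
Let $d\ge1$ and $\rho=0$. Suppose that $\la V\ra$ is classical, with principal symbol $h$. The following are equivalent.
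\begin{itemize}
\item[(a)] Assumption {\rm IV} holds.
\item[(b)] There is $E\in\Ran h$ such that every maximal Hamiltonian trajectory of $h$ in $h^{-1}(E+\Z)\subset\R^{2d}\setminus0$ is unbounded.
\item[(c)] For every sufficiently small $W\in\cW_1$, equation \eqref{eqW} has a ballistic solution.
\item[(d)] For every sufficiently small $W\in\cW_1$, there are $r\in(0,1)$ and a solution of \eqref{eqW} in $\cH^r$ with $\limsup_{t\to+\infty}t^{-r}\norm{\psi(t)}_r>0$.
\end{itemize}
If they fail, the Floquet spectrum of \eqref{eqW} is pure point for some arbitrarily small $W\in\cW_1$.
\end{theorem}

We begin with the classical dynamics. Let $X_h$ be the Hamiltonian vector field and $\Phi^t$ its flow. By homogeneity, for some $c_0>0$,
\begin{equation}\label{scale}
\Phi^{\lambda^2t}(\lambda y)=\lambda\Phi^t(y)\quad(\lambda>0),\qquad|\{h,k\}|\le c_0 .
\end{equation}
Thus a trajectory can cease to exist only by tending to $0$. The first lemma adapts the usual construction of an escape function by integration along the flow.

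\begin{lemma}\label{lem:esc}
Property {\rm(b)} implies {\rm(a)}.
\end{lemma}

\begin{proof}
The flow $\Psi^\tau$ of $kX_h$ is complete and commutes with dilations. Along it, $\log k$ is Lipschitz. The set $\Sigma=h^{-1}(E+\Z)\cap\{k=1\}$ is compact, so by (b) there is $T$ with $\max_{|\tau|\le T}k\circ\Psi^\tau>2$ on $\Sigma$. Define
\[
a_p=\int_{-T}^T\sgn(\tau)(T-|\tau|)(k\circ\Psi^\tau)^p\,d\tau .
\]
On $\Sigma$, integration by parts gives $\{h,a_p\}=\int_{-T}^T(k\circ\Psi^\tau)^pd\tau-2T$. This is positive for large $p$.

Let $2\beta=1/p-1$. The function $a=a_p(a_p^2+\delta k^{2p})^\beta$ is homogeneous of degree $2$, and on $\Sigma$
\[
\{h,a\}=(a_p^2+\delta)^{\beta-1}\Big((a_p^2/p+\delta)\{h,a_p\}+\beta\delta a_p\{h,k^{2p}\}\Big).
\]
Since $\delta|a_p|\le\sqrt\delta\,(a_p^2+\delta)$, this is positive for small $\delta>0$. By compactness, $\{h,a\}+C_0\sin^2\pi(h-E)\ge\theta>0$ everywhere for large $C_0$. Cut $a$ off near the origin and take $A=\Op(a)$.
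\end{proof}

Let $I$ be the disjoint union of $I_1=(-\frac12,\frac12)$ and $I_2=(0,1)$. A \emph{pair of segments at $z$} consists of two disjoint injective trajectories $\zeta_i\colon\overline{I_i}\to\R^{2d}\setminus0$ of $h$, on which $e^{-2\pi\im h}=z$. We regard it as one map $\zeta$ on $I$. Let $\mathcal O_\delta$ be the set of $z$ which admit such a pair with
\begin{equation}\label{ends}
k(\zeta_1(0))<\delta,\qquad k(\zeta_2(0))<\delta,\qquad k(\zeta_2(1))<\delta .
\end{equation}
This set is open, because $\nabla h\ne0$ on the segments.

\begin{lemma}\label{lem:seg}
If {\rm(b)} fails, then $|\sigma_{ess}(U)\setminus\mathcal O_\delta|=0$ for all $\delta>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:av}(b), $\sigma_{ess}(U)=e^{-2\pi\im\Ran h}$. If $d=1$, the trajectories on regular levels are whole rays. By Sard's theorem, (b) can then fail only for constant $h$, in which case $\sigma_{ess}(U)$ is a point. So let $d\ge2$.

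\emph{Almost no level contains a periodic orbit or an equilibrium.} We use the Sard argument familiar from the action spectrum. By \eqref{scale} it is enough to consider fixed points $y$ of $\Phi^1$. Let $M=d\Phi^1(y)$, and let $\omega$ be the symplectic form with $\omega(X_h,\cdot)=-dh$. Differentiating \eqref{scale} in $\lambda$ gives $My=y-2X_h$. Also $MX_h=X_h$, so $M^{-1}y=y+2X_h$. Hence the differential of $y'\mapsto\omega(y',\Phi^1y')$ at $y$ is
\[
\omega(M^{-1}y-y,\cdot)=-2\,dh .
\]
Thus $h(y)$ is a critical value of the smooth function $h(y')+\frac12\omega(y',\Phi^1y')$. The claim follows.

\emph{Almost every nonempty level contains a trajectory defined for all times.} Let $\mathcal B$ be the set of points with $k>s$ whose trajectory reaches $0$ at some time $|t|\le T$. Each of them spends time at least $s/c_0$ in $\{k\le s\}$. By Liouville's theorem, $|\mathcal B|\,s/c_0\le CTs^d$. Letting $s\to0$, we see that almost every point has a complete trajectory. Now apply Sard's theorem, and Fubini's theorem in charts where $h$ is a coordinate.

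So for almost every $E\in\Ran h$, all trajectories in $h^{-1}(E+\Z)$ are injective and one of them is complete. Since (b) fails, one of them is bounded. The bounded one either exists for an infinite time or tends to $0$ at both ends. In both cases it has a piece, of some duration $T$, with $k<\delta T$ at both endpoints. Dilating this piece by $T^{-1/2}$ gives $\zeta_2$.

A small dilation of the complete trajectory gives $\zeta_1$. At most one such dilation is the maximal trajectory through $\zeta_2$, as one sees by comparing the suprema of $k$. So the two segments can be taken disjoint.
\end{proof}

\begin{proposition}\label{prop:trap}
If {\rm(b)} fails, then $U$ has traps.
\end{proposition}

\begin{proof}
Let $\ell$ be a large integer, $\delta=2^{-\ell-2}$ and $\mathcal O=\mathcal O_\delta$. Define $\tau(t)=|t|$ on $I_1$ and $\tau(t)=\min(t,1-t)$ on $I_2$. By \eqref{scale} and \eqref{ends}, $k(\zeta)<\delta+c_0\tau$.

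\smallskip\noindent{\sc Step 1: The amplitude.}
Fix a real $b\in C_c^\infty(\frac12,1)$ with integral $\frac12$. For $2\le m\le\ell+1$ let $b_m(s)=2^mb(2^ms)$. The function $\vartheta(s)=\frac\pi\ell\sum_m\int_0^sb_m$ vanishes for $s\le\delta$ and equals $\pi/2$ for $s\ge\frac14$. Define in $C_c^\infty(I)$
\[
a=\begin{cases}\cos\vartheta(\tau)&\text{on }I_1,\\ \sin\vartheta(\tau)&\text{on }I_2,\end{cases}
\qquad f_m=\one_{\{2^{-m-1}<\tau<2^{-m}\}}\,a',\qquad g_m=b_m(\tau)\,a .
\]
Under reflection of each $I_i$ about its midpoint, $a$ and $g_m$ are even and $f_m$ is odd. Hence the $2\ell$ functions $f_m,g_m$ are mutually orthogonal in $L^2(I)$. Moreover $\sum_m f_m=a'$, $\norm a=1$ and
\begin{equation}\label{model}
\la a,f_m\ra=0,\qquad\la a,g_m\ra=1,\qquad\norm{f_m}\,\norm{g_m}=2\pi\norm b^2\,2^m/\ell .
\end{equation}

\noindent{\sc Step 2: Almost orthogonality.}
Let $S\subset\mathcal O$ be compact and $\hbar=1/R$. Cover $S$ by finitely many short arcs on which Lemma \ref{lem:beam} applies. It provides maps $J_z\colon C_c^\infty(I)\to\cH^\infty$ for $z\in S$. Given points $z_j$ as in Definition \ref{def:trap}, let $\bJ f\colon\C^\nu\to\cH$ have columns $J_{z_j}f$. Below, $f$ and $g$ range over the finitely many functions $a,a',f_m,g_m$.

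By Lemma \ref{lem:beam}, $\norm{(U-z)^pJ_zf}\le C\hbar^p$ for $p=0,1,2$. Write $z_j-z_i=(U-z_i)-(U-z_j)$, square, and use that $U$ is normal. This gives
\[
|\la J_{z_i}f,J_{z_j}g\ra|\le C\hbar^2|z_i-z_j|^{-2}.
\]
The sum over $i\ne j$ is $O(\eta)$, by the separation of the points. Schur's test and Lemma \ref{lem:beam}(i) yield
\begin{equation}\label{gram}
(\bJ g)^*\bJ f=\la f,g\ra+O(\eta)+o(1)
\end{equation}
in operator norm as $\hbar\to0$.

Choose $L$ large and $\chi\in C_c^\infty(1/L,L)$ equal to $1$ near the values of $k$ on all the segments used. Choose $\chi_m\in C_c^\infty(1/L,(2+c_0)2^{-m})$ equal to $1$ near the values taken where $2^{-m-1}\le\tau\le2^{-m}$. We evaluate these cutoffs at $\hbar K_0$ and set
\[
q=\chi\,\bJ a,\qquad F_m=\chi_m\bJ f_m,\qquad G_m=\chi_m\bJ g_m,\qquad
\im X=2\pi\hbar\sum_m(F_mG_m^*-G_mF_m^*).
\]
Since $\nu\le C/\hbar$, Lemma \ref{lem:beam}(iii) shows that the cutoffs change $\bJ f$ by $O(\hbar^{1/4})$. So \eqref{gram} also holds for $q,F_m,G_m$. In particular $\frac12\le q^*q\le2$ for small $\eta$ and $\hbar$.

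\smallskip\noindent{\sc Step 3: The estimates.}
For small $\eta$ and $\hbar$, the $2\ell$ operators $F_m/\norm{f_m}$ and $G_m/\norm{g_m}$ have joint Gram operator at most $2$. By \eqref{model}, the supports of the $\chi_m$ and the Cauchy--Schwarz inequality,
\[
\norm{K_0Xu}\le\frac{C_*}\ell\sum_m\Big(\frac{\norm{G_m^*u}}{\norm{g_m}}+\frac{\norm{F_m^*u}}{\norm{f_m}}\Big)\le\frac{2C_*}{\sqrt\ell}\norm u .
\]
Here $C_*$ depends only on $c_0$ and $b$. So $\ell$ can be chosen at the outset to give $\norm{K_0X}\le\eps$.

By \eqref{offdiag}, \eqref{A1} and Lemma \ref{lem:beam}(iii) with a narrower cutoff, $[U,\chi]\bJ a=o(\hbar)$. Lemma \ref{lem:beam}(ii) and $\nu\le C/\hbar$ then give
\[
Uq=(q-2\pi\hbar\,\bJ a')Z+o(\hbar).
\]
On the other hand, \eqref{model} and \eqref{gram} give $\im Xq=2\pi\hbar\,\bJ a'+O(\eta\hbar)+o(\hbar)$. As $\norm X=O(\hbar)$, we conclude that $e^{\im X}Uq-qZ=O(\eta\hbar)+o(\hbar)$. This proves \eqref{trap}.
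\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
Lemma \ref{lem:esc} gives (b)$\Rightarrow$(a). By Theorem \ref{thm:2}, applied to a datum in $\cH^\infty$, (a) implies (c) and (d). If (b) fails, Propositions \ref{prop:trap} and \ref{prop:pp} give arbitrarily small $W\in\cW_1$ whose Floquet operator $U_W$ has pure point spectrum. So (c) fails.

To see that (d) fails as well, let $0<r<1$. For $\psi\in\cH^1$ and $c>0$,
\[
\norm{U_W^n\psi}_r\le(cn)^r\norm\psi+\norm{\one_{K_0\ge cn}U_W^n\psi}^{1-r}\norm{U_W^n\psi}_1^r .
\]
The orbit is precompact and $\norm{U_W^n\psi}_1\le\norm\psi_1+Cn\norm\psi$. Hence $\norm{U_W^n\psi}_r=o(n^r)$. Interpolation gives $\norm{U_W^n\psi}_r\le Cn^r\norm\psi_r$, so the same holds for all $\psi\in\cH^r$ by density.
\end{proof}

We next give unbounded potentials to which Theorem \ref{thm:2} applies. A direct computation shows that
\begin{equation}\label{bracket}
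\{x_1|y|^{s},-\xi_1|y|^{-s}\}=1+s\,\frac{x_1^2-\xi_1^2}{|y|^2}.
\end{equation}

\begin{theorem}
Let $d\ge1$, $0<\rho<1$ and $V(t)=2\cos t\,\Op(x_1\la y\ra^{2\rho-1})$. All solutions of \eqref{eq} outside a finite dimensional space satisfy \eqref{growth}. The same holds after the perturbations of Theorem \ref{thm:2}.
\end{theorem}

\begin{proof}
Conjugation by $e^{\im tK_0}$ rotates symbols, so $\la V\ra=\Op(x_1\la y\ra^{2\rho-1})$. Take $A=-\Op(\xi_1\la y\ra^{1-2\rho})$. Assumption IV follows from \eqref{bracket} with $s=2\rho-1\in(-1,1)$.
\end{proof}

\begin{example}\label{ex:1}
Condition \eqref{M} does not imply stability in $\cW_1$. Let $d\ge2$ and $h_1=x_1/|y|$. Take a smooth $\beta\colon\R\to[0,1]$ which vanishes below $0.8$ and equals $1$ above $0.9$. Set
\[
h=2(1-\beta(h_1))\frac{x_1^2+\xi_1^2}{|y|^2}+3\beta(h_1)h_1 ,
\]
and let $V(t)=e^{-\im tK_0}\Op(h)e^{\im tK_0}$, with $h$ cut off near $0$.

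Where $h>2.7$ we have $h=3h_1$. So \eqref{bracket} with $s=-1$ gives \eqref{M} on $I_0=[2.8,2.9]$. Where $h<1.28$ we have $\beta(h_1)=0$, hence $\{h,k\}=0$. Since $h$ takes every value in $[0,1]$, property (b) of Theorem \ref{thm:4} fails.
\end{example}

\subsection{Half-wave equation on $\T$}

Let $K_0=|D|+1$ on $L^2(\T)$, with the usual algebra of pseudodifferential operators. Assumptions I and II are verified in \cite{M22}.

\begin{theorem}
Let $v\in C^\infty(\T,\R)$ have a nonzero Fourier coefficient $v_j$, $j\ge1$. For every $\rho\in[0,1)$, the conclusions of Theorem \ref{thm:2} hold for $V(t)=\cos(jt)\,K_0^{\rho/2}v(x)K_0^{\rho/2}$.
\end{theorem}

\begin{proof}
Put $\phi=jx+\arg v_j$. In the Fourier basis one sees that $\la\cos(jt)v\ra=|v_j|\cos\phi$ up to a smoothing operator. So $\la V\ra$ has principal symbol $h=|v_j||\xi|^\rho\cos\phi$. For $a=\sgn(\xi)|\xi|^{1-\rho}\sin\phi$,
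\[
\{h,a\}=j|v_j|\big(\rho\cos^2\phi+(1-\rho)\sin^2\phi\big).
\]
This gives Assumption IV if $\rho>0$. If $\rho=0$, it gives Assumption IV for any $E\in(-|v_j|,|v_j|)$ such that $\pm|v_j|\notin E+\Z$.
\end{proof}

\begin{example}\label{ex:2}
Assumption III is strictly weaker than \eqref{M}. Let $\Pi$ project onto the positive frequencies, and set
\[
H=\Pi\cos x\,\Pi+(1-\Pi)\sin(\log K_0),\qquad A=\tfrac12\Pi(\sin x\,D+D\sin x)\Pi .
\]
Let $V(t)=e^{-\im tK_0}He^{\im tK_0}$, so that $\la V\ra=H$. On $\Ran\Pi\supset\Ran\one_{(0,\infty)}(A)$ we have $\im[H,A]+H^2=1$ up to a compact operator. This is III(ii) with $E=0$. Wave packets of frequency $n$ and width $n^{-1/2}$, centred at $x=\pi/2$, give III(i).

On the other hand, the eigenvalues $\sin\log n$ are dense in $\sigma(H)=[-1,1]$. By the virial theorem, \eqref{M} holds on no interval and for no conjugate operator. In particular \eqref{M} is not necessary for stability under pseudodifferential perturbations.
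\end{example}

\appendix

\section{Functional calculus}

Let $X$ be selfadjoint, and let $B$ be bounded with $[X,B]$ bounded. We use two standard estimates:
\begin{align}
\norm{[\phi(X),B]}&\le C_\phi\norm{[X,B]}&&\text{if }\phi'\in C_c^\infty,\label{A1}\\
\norm{\phi(X+B)-\phi(X)-\phi'(X)B}&\le C_\phi\big(\norm B^2+\norm{[X,B]}\big)&&\text{if }\phi''\in C_c^\infty,\ B=B^*.\label{A2}
\end{align}
For $\phi(x)=e^{\im sx}$ they follow from Duhamel's formula, with constants $|s|$ and $s^2$. The general case follows by integrating the Fourier representation of $\phi'$ once, or that of $\phi''$ twice. The same argument on $\cH^\infty$ proves \eqref{A1} for $\phi\in C_c^\infty$, $X\in\cA_\rho$ and $B\in\cA_{1-\rho}$.

\section{Wave packets}

We keep the setting of Theorem \ref{thm:4}. The following lemma is a discrete time version of the classical construction of quasimodes by averaging coherent states (see \cite{PU}).

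\begin{lemma}\label{lem:beam}
Let $\zeta$ be a pair of segments at $z_0$. For $z$ near $z_0$ on the circle and small $\hbar>0$, there are linear maps $J_z\colon C_c^\infty(I)\to\cH^\infty$ with the following properties. For fixed $f,g$, uniformly in $z$ as $\hbar\to0$:
\begin{itemize}
\item[(i)] $\la J_zf,J_zg\ra\to\la f,g\ra_{L^2(I)}$;
\item[(ii)] $z^{-1}UJ_zf=J_zf-2\pi\hbar J_zf'+O(\hbar^2)$;
\item[(iii)] $\chi(\hbar K_0)J_zf=J_zf+O(\hbar^{3/4})$, if $\chi\in C_c^\infty(\R)$ equals $1$ near $k(\zeta(\supp f))$ and $z$ is close enough to $z_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\Op_\hbar(b)=\Op(b(\sqrt\hbar\,\cdot))$. We use two facts of semiclassical calculus \cite[Chapters 7 and 8]{DS}. In operator norm, uniformly on bounded subsets of $C_b^\infty$,
\[
\Op_\hbar(b)\Op_\hbar(\tilde b)=\Op_\hbar(b\tilde b)+O(\hbar);
\]
and $\chi(\hbar K_0)=\Op_\hbar(\chi\circ k)+O(\hbar)$.

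Write $H=\la V\ra=\Op_\hbar(h_\hbar)$. Then $h_\hbar\to h$ in $C^\infty_{loc}(\R^{2d}\setminus0)$. Since $\nabla h\ne0$ at $\zeta_i(0)$, we can choose $y_i$ close to $\zeta_i(0)$ with $e^{-2\pi\im h_\hbar(y_i)}=z$. Let $\Phi_\hbar^t$ be the flow of $h_\hbar$. The curves $\Phi_\hbar^t(y_i)$, $t\in\overline{I_i}$, are $C^1$-close to the $\zeta_i$. So they are embedded and disjoint, uniformly in $z$ and $\hbar$.

Let $\vf_i$ be the normalized ground state of $K_0$, translated in phase space by $y_i/\sqrt\hbar$. Put $t_n=2\pi\hbar n$.

\smallskip\noindent{\sc Step 1: Localization.}
For $b\in C_c^\infty(\R^{2d}\setminus0)$, the symbol $b(\sqrt\hbar\,\cdot)$ is $O(\hbar^2)$ in $S^2$. Lemma \ref{lem:av}(a) gives
\[
U^*\Op_\hbar(b)U=\Op_\hbar\big(b+2\pi\hbar\{h_\hbar,b\}\big)+O(\hbar^2).
\]
Iterating, $U^{-n}\Op_\hbar(b)U^n=\Op_\hbar(b\circ\Phi_\hbar^{t_n})+O(\hbar)$ for $|t_n|\le1$, as long as the supports stay away from $0$.

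It follows that if $t_n\in\overline{I_i}$ and $b\in C_b^\infty$ vanishes to order $p\in\{1,2\}$ at $\Phi_\hbar^{t_n}(y_i)$, then
\begin{equation}\label{loc}
\norm{\Op_\hbar(b)U^n\vf_i}\le C\hbar^{p/2},
\end{equation}
uniformly for $b$ in bounded sets. Indeed, for $n=0$ this is Taylor's formula. The preceding identity extends it to all $n$ when $b$ is constant outside a small ball about that point. For general $b$, take a cutoff $\beta$ to the ball and write
\[
\Op_\hbar(b)=\Op_\hbar(b\beta)+\Op_\hbar(b)\Op_\hbar(1-\beta)+O(\hbar).
\]

\noindent{\sc Step 2: Overlaps.}
Let $u,u'$ be two of the vectors $U^n\vf_i$, with centres $y,y'$. Choose a real $b$, from a fixed bounded subset of $C_b^\infty$, with $b(y)-b(y')=|y-y'|$. Square the identity
\[
|y-y'|=(\Op_\hbar(b)-b(y'))-(\Op_\hbar(b)-b(y))
\]
and use \eqref{loc}. This gives $|\la u,u'\ra|\le C\hbar|y-y'|^{-2}$. So vectors on different segments have overlap $O(\hbar)$, while on the same segment
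\begin{equation}\label{overlap}
|\la U^{n+m}\vf_i,U^n\vf_i\ra|\le C(1+\hbar m^2)^{-1}.
\end{equation}

Now let $0\le m\le s_0\hbar^{-1/2}$, with $s_0$ fixed. By \eqref{loc}, $\norm{K_0^{-1}U^n\vf_i}\le C\hbar$. Lemma \ref{lem:av}(b) therefore gives $U^m\vf_i=e^{-2\pi\im mH}\vf_i+O(m\hbar)$. Conjugation by the translation which defines $\vf_i$ turns $H-h_\hbar(y_i)$ into $\sqrt\hbar\Op(l)+\Op(r)$. Here $l(y)=\nabla h_\hbar(y_i)\cdot y$ and $|\partial^\alpha r|\le C_\alpha\hbar\la y\ra^2$. Duhamel's formula yields
\begin{equation}\label{gauss}
\la z^{-m}U^m\vf_i,\vf_i\ra=\exp\big(-\pi^2\hbar m^2|\nabla h_\hbar(y_i)|^2\big)+O(\sqrt\hbar).
\end{equation}
By complex conjugation the same holds for $-m$.

\smallskip\noindent{\sc Step 3: The maps $J_z$.}
Let $c_i=\int_\R\exp(-\pi^2s^2|\nabla h_\hbar(y_i)|^2)\,ds$, and define
\[
J_zf=\sum_{i=1,2}\Big(\frac{2\pi\hbar^{3/2}}{c_i}\Big)^{1/2}\sum_{t_n\in I_i}f|_{I_i}(t_n)\,z^{-n}U^n\vf_i .
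\]
In $\la J_zf,J_zg\ra$ the terms from different segments contribute $O(\hbar^{1/2})$. The others form Riemann sums in the variables $t_n$ and $m\sqrt\hbar$. By \eqref{overlap}, \eqref{gauss} and dominated convergence, they give (i).

The overlap bounds also give $\norm{J_zf}\le C\sup|f|$. Since $z^{-1}UJ_zf=J_z(f(\cdot-2\pi\hbar))$, Taylor's formula proves (ii). Finally, by \eqref{loc}, the operator $1-\chi(\hbar K_0)$ is $O(\hbar)$ on each of the $O(\hbar^{-1})$ vectors $U^n\vf_i$ which occur in $J_zf$. This proves (iii).
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BGMR1} D. Bambusi, B. Gr\'ebert, A. Maspero, D. Robert. Reducibility of the quantum harmonic oscillator in $d$-dimensions with polynomial time-dependent perturbation. \emph{Anal. PDE} 11 (2018), 775--799.

\bibitem{BGMR2} D. Bambusi, B. Gr\'ebert, A. Maspero, D. Robert. Growth of Sobolev norms for abstract linear Schr\"odinger equations. \emph{J. Eur. Math. Soc.} 23 (2021), 557--583.

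\bibitem{Berg} I. D. Berg. On approximation of normal operators by weighted shifts. \emph{Michigan Math. J.} 21 (1974), 377--383.

\bibitem{Bourgain} J. Bourgain. Growth of Sobolev norms in linear Schr\"odinger equations with quasi-periodic potential. \emph{Comm. Math. Phys.} 204 (1999), 207--247.

\bibitem{CdV} Y. Colin de Verdi\`ere. Spectral theory of pseudodifferential operators of degree 0 and an application to forced linear waves. \emph{Anal. PDE} 13 (2020), 1521--1537.

\bibitem{DZ} D. Damanik, Z. Zhao. Ballistic transport for discrete multi-dimensional Schr\"odinger operators with decaying potential. arXiv:2507.04988.

\bibitem{Delort} J.-M. Delort. Growth of Sobolev norms for solutions of time dependent Schr\"odinger operators with harmonic oscillator potential. \emph{Comm. Partial Differential Equations} 39 (2014), 1--33.

\bibitem{DS} M. Dimassi, J. Sj\"ostrand. \emph{Spectral Asymptotics in the Semi-Classical Limit}. Cambridge University Press, 1999.

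\bibitem{FR} E. Faou, P. Rapha\"el. On weakly turbulent solutions to the perturbed linear harmonic oscillator. arXiv:2006.08206.

\bibitem{FRT} C. Fern\'andez, S. Richard, R. Tiedra de Aldecoa. Commutator methods for unitary operators. \emph{J. Spectr. Theory} 3 (2013), 271--292.

\bibitem{GY} S. Graffi, K. Yajima. Absolute continuity of the Floquet spectrum for a nonlinearly forced harmonic oscillator. \emph{Comm. Math. Phys.} 215 (2000), 245--250.

\bibitem{HSS} W. Hunziker, I. M. Sigal, A. Soffer. Minimal escape velocities. \emph{Comm. Partial Differential Equations} 24 (1999), 2279--2295.

\bibitem{Kuroda} S. T. Kuroda. On a theorem of Weyl--von Neumann. \emph{Proc. Japan Acad.} 34 (1958), 11--15.

\bibitem{LMR} B. Langella, A. Maspero, M. T. Rotolo. Growth of Sobolev norms for completely resonant quantum harmonic oscillators on $\R^2$. arXiv:2410.00850.

\bibitem{M19} A. Maspero. Lower bounds on the growth of Sobolev norms in some linear time dependent Schr\"odinger equations. \emph{Math. Res. Lett.} 26 (2019), 1197--1215.

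\bibitem{M22} A. Maspero. Growth of Sobolev norms in linear Schr\"odinger equations as a dispersive phenomenon. \emph{Adv. Math.} 411 (2022), 108800. arXiv:2101.09055.

\bibitem{M23} A. Maspero. Generic transporters for the linear time-dependent quantum harmonic oscillator on $\R$. \emph{Int. Math. Res. Not.} (2023). arXiv:2202.07974.

\bibitem{MR} A. Maspero, D. Robert. On time dependent Schr\"odinger equations: global well-posedness and growth of Sobolev norms. \emph{J. Funct. Anal.} 273 (2017), 721--781.

\bibitem{Mourre} E. Mourre. Absence of singular continuous spectrum for certain selfadjoint operators. \emph{Comm. Math. Phys.} 78 (1981), 391--408.

\bibitem{PU} T. Paul, A. Uribe. A construction of quasi-modes using coherent states. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 59 (1993), 357--381.

\bibitem{RR} G. Rivi\`ere, M. T. Rotolo. Sobolev instability for perturbations of periodic transport equations. arXiv:2510.17350.

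\bibitem{Shubin} M. Shubin. \emph{Pseudodifferential Operators and Spectral Theory}. Second edition, Springer, 2001.

\bibitem{Simon} B. Simon. Some Schr\"odinger operators with dense point spectrum. \emph{Proc. Amer. Math. Soc.} 125 (1997), 203--208.

\end{thebibliography}

\end{document}
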